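\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\title{Ramanujan's ``Lost Notebook'' and a Single Theta Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Milas extended a modulus 5 identity of Ramanujan to a determinant identity for every odd modulus $2k+1$. We give a short, self-contained proof of his theorem, based on the first two nonzero Taylor coefficients of the one-variable product $\vartheta(2x)\vartheta(x)^{2k-3}$. It uses no representation theory, no modular transformations and no Macdonald identity. Even the Jacobi triple product identity is obtained along the way.
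\end{abstract}

\section{Introduction}

Write $(a;q)_\infty=\prod_{n\geq 0}(1-aq^n)$. On p.~139 of the ``Lost Notebook'' \cite{R} one finds the formula
\begin{equation}\label{ram}
1-5\sum_{n\geq 1}\left(\frac{n}{5}\right)\frac{nq^n}{1-q^n}
=\frac{(q;q)_\infty^5}{(q^5;q^5)_\infty},
\end{equation}
in which $\left(\frac{n}{5}\right)$ denotes the Legendre symbol. Bailey proved it in \cite{B}. Half a century later, Milas \cite[Theorem 8.6]{M1} showed that it is the case $k=2$ of the family
\begin{equation}\label{intro}
\det\Bigl(\bar P_{j-1}(A_i)\Bigr)_{1\leq j,i\leq k}
=\frac{\prod_{i=1}^{k-1}(2i)!}{(-4k-2)^{k(k-1)/2}}
\left(\frac{(q;q)_\infty^{2k+1}}{(q^{2k+1};q^{2k+1})_\infty}\right)^{k-1},
\qquad k\geq 2.
\end{equation}
Here the $\bar P_j$ are the shifted Fa\`a di Bruno operators (\ref{faa}), and
\begin{equation}\label{Ai}
A_i(q)=\frac{6i^2-6i+1+6k^2-12ki+5k}{12(2k+1)}
+\sum_{\substack{n\geq 1\\ n\not\equiv 0,\pm i \bmod (2k+1)}}\frac{nq^n}{1-q^n}.
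\end{equation}

The difficulty in (\ref{intro}) lies in showing that the Wronskian of $k$ theta series, or equivalently of the $k$ Andrews--Gordon products, is a constant times a power of the Dedekind $\eta$-function. We know of three earlier ways to do this.

The first is that of \cite{M1}. It derives a differential equation of order $k$ for the characters of a Virasoro minimal model, using the Feigin--Fuchs description of singular vectors and characters together with Zhu's recursion \cite{Zh}.

The second goes through Macdonald's identity of type $BC_k$ \cite{Ma}, of which the Wronskian formula is a specialization \cite{M2}. That identity has elementary proofs, by Stanton \cite{St} and by Rosengren and Schlosser \cite{RS}; see also Toh \cite{T}. On this route one proves an identity in $k$ extra variables, determines a factor depending on $q$, and then lets the variables coalesce.

The third, and the shortest that we know, is the modular Wronskian argument (cf.\ \cite{MMS}, \cite{Mas}), which Zwegers carries out for these theta series in \cite[proof of Lemma 2.1]{Zw}. It rests on the transformation laws of the theta series and of $\eta$ under $\tau\mapsto-1/\tau$, on the modular covariance of the Wronskian, and on the bound for the order of vanishing of a modular form at the cusp. The triple product identity is then needed to reach (\ref{intro}).

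The proof below needs none of these results. Its tools are the Laurent expansion of a holomorphic function and basic properties of determinants. The idea is that the first order differential equation for the Wronskian says that a certain $k\times k$ matrix is singular, and a vector in its kernel can be exhibited. That vector consists of Fourier coefficients of
\[
F(x)=\vartheta(2x)\,\vartheta(x)^{2k-3},
\]
where $\vartheta$ is the odd Jacobi theta product. These coefficients never have to be computed.

Several ingredients are not new. Expanding a product by means of its functional equation is classical. For $k=1$ the function $F$ is the quintuple product, and for $k=2$ it is the septuple product of Hirschhorn \cite{H} and Farkas and Kra \cite{FK}, whose identity Garvan \cite{G} extended to higher moduli. We therefore claim no novelty for $F$ or its expansion. Trading $x$-derivatives for $q$-derivatives is the usual role of the heat equation; compare Chan \cite{C} for the triple and quintuple products, and Toh \cite{T} for theta determinants in $k$ variables. (The papers \cite{G} and \cite{T} are described from memory.) The plan of integrating a first order equation for the Wronskian, and the bookkeeping in Section 5, are from \cite{M1}. Our contribution is the kernel vector argument of Section 3, which we have not seen elsewhere.

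Sections 2 and 3 evaluate the Wronskian for all $k\geq 1$. Section 4 deduces the triple product identity from the case $k=1$. Section 5 translates the result into (\ref{intro}), and Section 6 writes out the first two cases.

\section{A theta product}

Both sides of (\ref{intro}) are holomorphic in $|q|<1$, so we may assume throughout that $q=e^t$ with $t<0$. Put $D=q\frac{d}{dq}=\frac{d}{dt}$ and
\[
\eta=q^{1/24}(q;q)_\infty,\qquad
E=\frac{D\eta}{\eta}=\frac1{24}-\sum_{m,n\geq 1}mq^{mn}
=\frac1{24}-\sum_{n\geq 1}\frac{q^n}{(1-q^n)^2}.
\]
Fix $k\geq 1$, let $N=2k+1$, and for $i=1,\dots,k$ define
\[
a_i=\frac N2-i,\qquad
\theta_i=\sum_{n\in\mathbb Z}(-1)^nq^{(a_i+nN)^2/(2N)}.
\]

The product
\[
\vartheta(x)=(e^{x/2}-e^{-x/2})\prod_{n\geq 1}
\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}
\]
is an odd entire function of $x$ which changes sign under $x\mapsto x+2\pi\sqrt{-1}$. Shifting the factors gives
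\begin{equation}\label{shift}
\frac{\vartheta(x+t)}{\vartheta(x)}
=\frac{q^{1/2}e^{x/2}-q^{-1/2}e^{-x/2}}{e^{x/2}-e^{-x/2}}\cdot
\frac{1-e^{-x}}{1-qe^x}=-q^{-1/2}e^{-x}.
\end{equation}
The $n$th factor of the product equals $1-q^n(e^x-2+e^{-x})/(1-q^n)^2$, so
\[
\vartheta(x)=x\bigl(1+Ex^2+O(x^4)\bigr).
\]
Consequently
\begin{equation}\label{taylor1}
F(x):=\vartheta(2x)\,\vartheta(x)^{N-4}
=2x^{2k-2}\bigl(1+NEx^2+O(x^4)\bigr).
\end{equation}
The function $F$ is entire. This holds also for $k=1$, because the zeros of $\vartheta(x)$ are simple and form a lattice, so that $\vartheta(2x)$ vanishes at each of them.

We now compute the Taylor series of $F$ in a second way.

\begin{lemma}\label{expand}
For each fixed $q$ there are numbers $c_1,\dots,c_k$ such that
\begin{equation}\label{taylor2}
F(x)=2\sum_{j\geq 0}\frac{(2N)^jx^{2j}}{(2j)!}\sum_{i=1}^kc_i\,D^j\theta_i.
\end{equation}
\end{lemma}
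\pf The entire function $e^{x/2}F(x)$ has period $2\pi\sqrt{-1}$, so it has a Laurent expansion in $e^x$. We may therefore write
\[
F(x)=\sum_{a\in\mathbb Z+\frac12}c(a)\,q^{a^2/(2N)}e^{ax},
\]
with absolute and locally uniform convergence. Applying (\ref{shift}) twice gives $\vartheta(2x+2t)=q^{-2}e^{-4x}\vartheta(2x)$. Hence
\[
F(x+t)=-q^{-N/2}e^{-Nx}F(x),\qquad F(-x)=F(x).
\]
In terms of the coefficients, these relations read
\[
c(a+N)=-c(a),\qquad c(-a)=c(a).
\]
Taking $a=-N/2$ in both shows that $c(N/2)=0$. The other classes of $\mathbb Z+\frac12$ modulo $N$ are represented by $\pm a_1,\dots,\pm a_k$. Thus, with $c_i=c(a_i)$,
\[
F(x)=2\sum_{i=1}^kc_i\sum_{n\in\mathbb Z}(-1)^nq^{(a_i+nN)^2/(2N)}
\cosh\bigl((a_i+nN)x\bigr).
\]
Now expand in powers of $x$ and use $a^{2j}q^{a^2/(2N)}=(2N)^jD^jq^{a^2/(2N)}$. \epf

\section{Differential equation}

For functions $f_1,\dots,f_k$ of $q$, let $W(f_1,\dots,f_k)=\det(D^{j-1}f_i)_{1\leq j,i\leq k}$.

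\begin{theorem}\label{wronski}
For every $k\geq 1$, the Wronskian $W=W(\theta_1,\dots,\theta_k)$ satisfies
\[
DW=k(2k-1)E\,W.
\]
Hence $W=C_k\,\eta^{k(2k-1)}$ for some constant $C_k$.
\end{theorem}
\pf Let $v_j$ be the row $(D^j\theta_1,\dots,D^j\theta_k)$. When $W=\det(v_0,\dots,v_{k-1})$ is differentiated row by row, every term but the last has two equal rows. Therefore
\begin{equation}\label{singular}
DW-k(2k-1)E\,W=\det\bigl(v_0,\dots,v_{k-2},\ v_k-k(2k-1)E\,v_{k-1}\bigr),
\end{equation}
where for $k=1$ only the last row is present.

Fix $q$, and let $c$ be the column with entries $c_1,\dots,c_k$ from Lemma \ref{expand}. Comparing (\ref{taylor1}) with (\ref{taylor2}) gives
\[
v_jc=0\quad(0\leq j\leq k-2),\qquad
v_{k-1}c=\frac{(2k-2)!}{(2N)^{k-1}},\qquad
v_kc=\frac{(2k)!}{(2N)^k}\,NE.
\]
In particular $c\neq 0$ and $v_kc=k(2k-1)E\,v_{k-1}c$. So $c$ is a nonzero vector in the kernel of the matrix in (\ref{singular}), and its determinant vanishes.

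This holds for every $q\in(0,1)$. Since $E=D\eta/\eta$, the quotient $W/\eta^{k(2k-1)}$ has derivative zero. \epf

\section{The $k=1$ case}

For $k=1$, Theorem \ref{wronski} says that $\theta_1=C_1\eta$. The leading terms give $C_1=1$, and we have Euler's formula
\begin{equation}\label{euler}
\sum_{n\in\mathbb Z}(-1)^nq^{(3n^2+n)/2}=(q;q)_\infty.
\end{equation}
Jacobi's triple product identity follows from it by a standard argument, which we include for completeness.

\begin{corollary}\label{jacobi}
For $0<p<1$ and $z\neq 0$,
\[
\sum_{n\in\mathbb Z}(-1)^np^{n(n-1)/2}z^n=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty.
\]
\end{corollary}
\pf The function $g(z)=(z;p)_\infty(p/z;p)_\infty$ satisfies $g(pz)=-g(z)/z$. Its Laurent coefficients therefore obey $g_{n+1}=-p^ng_n$, so
\[
g(z)=g_0\sum_{n\in\mathbb Z}(-1)^np^{n(n-1)/2}z^n.
\]
Write $p=q^3$ and set $z=q^2$. The left side is $(q;q)_\infty/(p;p)_\infty$, and by (\ref{euler}) the right side is $g_0\,(q;q)_\infty$. Hence $g_0=1/(p;p)_\infty$. \epf

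\section{The general case}

It remains to restate Theorem \ref{wronski} in terms of the series $A_i$. The constant term in (\ref{Ai}) equals
\[
\bar h_i=\frac{a_i^2}{2N}-\frac1{24}.
\]
Thus $A_i=Dy_i/y_i$, where
\[
y_i=q^{\bar h_i}\prod_{\substack{n\geq 1\\ n\not\equiv 0,\pm i \bmod N}}\frac1{1-q^n}.
\]
Corollary \ref{jacobi} with $p=q^N$ and $z=q^{N-i}$ gives
\begin{equation}\label{thetay}
\theta_i=q^{a_i^2/(2N)}(q^{N-i};q^N)_\infty(q^i;q^N)_\infty(q^N;q^N)_\infty=\eta\,y_i.
\end{equation}

The shifted Fa\`a di Bruno operators are $\bar P_0(A)=1$ and
\begin{equation}\label{faa}
\bar P_j(A)=\sum_{\substack{r_1,\dots,r_j\geq 0\\ r_1+2r_2+\cdots+jr_j=j}}
\frac{j!}{r_1!\cdots r_j!}\prod_{m=1}^j\left(\frac{D^{m-1}A}{m!}\right)^{r_m},
\qquad j\geq 1,
\end{equation}
so that $\bar P_1(A)=A$ and $\bar P_2(A)=A^2+DA$. Taylor's formula for $\log y_i$ gives
\[
y_i(qe^s)=y_i(q)\exp\Bigl(\sum_{m\geq 1}\frac{s^m}{m!}D^{m-1}A_i\Bigr)
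\]
for small $s$. Comparing coefficients of $s^j$, we find
\begin{equation}\label{bell}
D^jy_i=\bar P_j(A_i)\,y_i.
\end{equation}

\begin{theorem}[Milas]\label{main}
For every $k\geq 2$, with $A_i$ as in (\ref{Ai}),
\[
\begin{vmatrix}
1&\cdots&1\\
A_1&\cdots&A_k\\
\bar P_2(A_1)&\cdots&\bar P_2(A_k)\\
\vdots&&\vdots\\
\bar P_{k-1}(A_1)&\cdots&\bar P_{k-1}(A_k)
\end{vmatrix}
=\frac{\prod_{i=1}^{k-1}(2i)!}{(-4k-2)^{k(k-1)/2}}
\left(\frac{(q;q)_\infty^{2k+1}}{(q^{2k+1};q^{2k+1})_\infty}\right)^{k-1}.
\]
\end{theorem}
\pf Call the determinant $\Delta$. By the Leibniz rule and row operations, $W(\eta y_1,\dots,\eta y_k)=\eta^kW(y_1,\dots,y_k)$. So (\ref{bell}), (\ref{thetay}) and Theorem \ref{wronski} yield
\[
y_1\cdots y_k\,\Delta=W(y_1,\dots,y_k)=\eta^{-k}W(\theta_1,\dots,\theta_k)
=C_k\,\eta^{2k(k-1)}.
\]
If $N$ does not divide $n$, the factor $(1-q^n)^{-1}$ occurs in exactly $k-1$ of the $y_i$. Otherwise it occurs in none. Hence $y_1\cdots y_k$ is a power of $q$ times $\bigl((q^N;q^N)_\infty/(q;q)_\infty\bigr)^{k-1}$, and
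\begin{equation}\label{almost}
\Delta=C_k\,q^{\varepsilon}\left(\frac{(q;q)_\infty^{N}}{(q^N;q^N)_\infty}\right)^{k-1}
\end{equation}
for some rational number $\varepsilon$.

Let $q\to 0$. Then $A_i\to\bar h_i$ and $D^mA_i\to 0$ for $m\geq 1$, so $\bar P_j(A_i)\to\bar h_i^{\,j}$. Thus $\Delta$ tends to the Vandermonde determinant
\begin{equation}\label{vander}
\prod_{1\leq i<l\leq k}(\bar h_l-\bar h_i)
=\prod_{1\leq i<l\leq k}\frac{(l-i)(N-i-l)}{-2N}
=\frac{\prod_{i=1}^{k-1}(2k-2i)!}{(-2N)^{k(k-1)/2}}.
\end{equation}
The last equality holds because, for fixed $i$, the numbers $l-i$ and $N-i-l$ together run through $1,\dots,2k-2i$. This limit is finite and nonzero. Therefore $\varepsilon=0$ in (\ref{almost}), and $C_k$ is the number (\ref{vander}), which is the constant in the statement. \epf

\begin{remark}
{\em Expanding $W(\theta_1,\dots,\theta_k)$ by multilinearity, as in \cite{M2}, turns Theorem \ref{wronski} and (\ref{vander}) into the specialized Macdonald identity
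\[
\eta^{2k^2-k}=\sum_{n_1,\dots,n_k\in\mathbb Z}(-1)^{n_1+\cdots+n_k}\,
q^{(b_1^2+\cdots+b_k^2)/(2N)}\prod_{i<l}\frac{b_i^2-b_l^2}{a_i^2-a_l^2},
\qquad b_i=a_i+n_iN.
\]
So this identity, too, follows from the one-variable product $F$.}
\end{remark}

\section{Example: moduli 5 and 7}

For $k=2$ we have $F(x)=\vartheta(2x)\vartheta(x)$ and $(\bar h_1,\bar h_2)=(\frac{11}{60},-\frac1{60})$. Theorem \ref{main} becomes
\[
A_2-A_1=-\frac15+\sum_{n\geq 1}\left(\frac n5\right)\frac{nq^n}{1-q^n}
=-\frac15\,\frac{(q;q)_\infty^5}{(q^5;q^5)_\infty},
\]
which is (\ref{ram}).

For $k=3$ we have $F(x)=\vartheta(2x)\vartheta(x)^3$ and $(\bar h_1,\bar h_2,\bar h_3)=(\frac{17}{42},\frac5{42},-\frac1{42})$. We recover the modulus 7 identity of \cite{M1}:
\[
\begin{vmatrix}
1&1&1\\
A_1&A_2&A_3\\
A_1^2+DA_1&A_2^2+DA_2&A_3^2+DA_3
\end{vmatrix}
=-\frac6{7^3}\left(\frac{(q;q)_\infty^7}{(q^7;q^7)_\infty}\right)^2.
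\]
Both sides begin with $-\frac6{343}+\frac{12}{49}q$.

\section{Future work}

\noindent (a) The product $F$ does the work done in \cite{M1} by a singular vector of degree $2k$: each determines the logarithmic derivative of the Wronskian. We do not know a direct construction of one from the other.

\smallskip
\noindent (b) The later paper \cite{M2} evaluates the Wronskian of the characters of every Virasoro minimal model, beyond the $(2,2k+1)$ series that underlies (\ref{intro}). One may ask whether an explicit product supplies a kernel vector in those cases as well.

\end{document}
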